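\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\Po}{P^{\mathrm{odd}}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[On the integral skein module of the 3-torus]{On the integral Kauffman bracket skein module of the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Kauffman bracket skein module of the 3-torus over $\BZ[A^{\pm1}]$. It is the direct sum of a free module of rank 9 and an explicit family of cyclic torsion modules. For the product of a circle with a surface of genus at least two, we show that there is no splitting into free and torsion parts, and we compute the skein module over $\BQ[A^{\pm1}]$ modulo torsion. This disproves a conjecture of Bakshi about prime 3-manifolds.
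\end{abstract}

\maketitle

The Kauffman bracket skein module $K(M)$ of an oriented 3-manifold $M$ goes back to Przytycki \cite{P} and Turaev \cite{T1}. Our coefficient ring is $R=\BZ[A^{\pm1}]$. Thus $K(M)$ is the $R$-module spanned by the isotopy classes of framed unoriented links in $M$, the empty link $\emptyset$ among them, subject to Kauffman's relations \cite{K}
\[ L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\cup\text{unknot}=-(A^2+A^{-2})\,L .\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$ inside a ball. The skein module over any other ring is obtained from $K(M)$ by extension of scalars. The homology class of a link gives a grading $K(M)=\bigoplus_x K_x(M)$, with $x\in H_1(M;\BZ_2)$. We write $\overline K_x(M)$ for $K_x(M)$ modulo $R$-torsion, and $\{n\}$ for $A^n-A^{-n}$.

Over the field $\BQ(A)$, the skein module of the 3-torus $T^3$ has dimension nine. Carrega \cite{C} found the generators, and Gilmer \cite{G} used quantum invariants to prove their independence. This has since been extended in several directions. Gilmer and Masbaum \cite{GM} and Detcherry and Wolff \cite{DW} showed that the dimension for $\Sigma_g\times S^1$ is $2^{2g+1}+2g-1$, where $\Sigma_g$ is the closed oriented surface of genus $g$. Kinnear \cite{Ki} treated torus bundles, and Gunningham, Jordan and Vazirani \cite{GJV} treated the $SL_N$ and $GL_N$ skein modules of $T^3$. These computations are all for generic $A$. The module $K(T^3)$ itself is known to have torsion \cite[Theorem 4.3]{P2}, but to our knowledge it has not been computed.

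March\'e conjectured that, for closed $M$, the module $K(M)$ is the direct sum of a free module of finite rank and finitely generated $\{k\}$-torsion modules $N_k$, $k\ge1$; see \cite[Conjecture 1.1]{DW}. This holds for $S^2\times S^1$ by work of Hoste and Przytycki \cite{HP}, and it is left open for $\Sigma_g\times S^1$ in \cite{DW}. Bakshi \cite{B} observed that Mroczkowski's computation \cite{M} for $\mathbb{RP}^3\#\mathbb{RP}^3$ is a counterexample. She conjectured that $K(M)$ is a direct sum of free and torsion modules whenever $M$ is closed and prime \cite[\S4]{B}.

We use the notation of Frohman and Gelca \cite{FG}. Define polynomials by $T_0=2$, $T_1=z$ and $T_{n+1}=zT_n-T_{n-1}$. For a non-zero integer vector $v$, let $|v|$ be the greatest common divisor of its entries. For $v$ in $\BZ^2$ or $\BZ^3$, let $(v)_T$ be the skein in $T^2\times I$ or $T^3$ obtained by applying $T_{|v|}$ to a straight closed curve of direction $v$, framed by a constant vector field. Put $(0)_T=2\emptyset$. The skeins $\emptyset$ and $(v)_T$, with $v\neq 0$ taken up to sign, are a basis of the algebra $K(T^2\times I)$, and by \cite{FG}
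\begin{equation}\label{pts}
(u)_T(w)_T=A^{u\cdot w}(u+w)_T+A^{-u\cdot w}(u-w)_T ,
\end{equation}
where $u\cdot w$ is the intersection number.

For $v\in\BZ^3$, let $\bar v$ be its class in $\BZ_2^3$. For non-zero $x\in\BZ_2^3$, let $v_x$ be the lift of $x$ with entries $0$ and $1$, and let $v_0=(0,0,2)$. Let $\mathcal V$ be the set of non-zero vectors of $\BZ^3$, taken up to sign, other than these eight.

\begin{thm}\label{main}
We have
\[K(T^3)=R\,\emptyset\ \oplus\bigoplus_{x\in\BZ_2^3}R\,(v_x)_T\ \oplus\ \bigoplus_{v\in\mathcal V}R\,\bigl((v)_T-(v_{\bar v})_T\bigr).\]
The first nine summands are free of rank one, and the summand indexed by $v\in\mathcal V$ is isomorphic to $R/(A^{2|v|}-1)$.
\end{thm}

So $K(T^3)$ is the sum of $R^9$ and countably many copies of $R/(A^{2n}-1)$ for each $n\ge1$. Over any field, and for any non-zero value $\zeta$ of $A$, a basis is given by the nine free generators and those $(v)_T-(v_{\bar v})_T$ for which $\zeta^{2|v|}=1$. Taking the field to be $\BQ(A)$ recovers the theorem of Carrega and Gilmer. March\'e's conjecture also follows for $T^3$. Indeed, the summand indexed by $v$ is killed by $\{k\}$ for every multiple $k$ of $|v|$, so distinct summands can be assigned distinct indices $k$.

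One might expect the same form of answer in every genus. Our second theorem shows that this fails, and says how. Let $\Lambda=\BQ[A^{\pm1}]$. For $k\geq0$, define submodules of $\BQ(A)$ by
\[ P_k=\bigcup_{n\ge1}\{n\}^{-k}\Lambda,\qquad \Po_k=\bigcup_{n\ \mathrm{odd}}\{n\}^{-k}R .\]
These are directed unions, since $\{n\}$ divides $\{nn'\}$. We write a class in $H_1(\Sigma_g\times S^1;\BZ_2)$ as $(\eta,\nu)$, with $\eta\in H_1(\Sigma_g;\BZ_2)$ and $\nu\in\{0,1\}$.

\begin{thm}\label{genus}
Let $M=\Sigma_g\times S^1$ with $g\ge2$. For each of the $2^{2g+1}-2$ classes with $\eta\ne0$, the $R$-module $\overline K_{(\eta,\nu)}(M)$ is isomorphic to $\Po_{2g-2}$. For the other two classes, there are isomorphisms of $\Lambda$-modules
\begin{align*}
\overline K_{(0,1)}(M)\otimes\BQ&\cong P_0\oplus P_2\oplus\dots\oplus P_{2g-2},\\
\overline K_{(0,0)}(M)\otimes\BQ&\cong \Lambda\oplus P_0\oplus P_2\oplus\dots\oplus P_{2g-2}.
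\end{align*}
\end{thm}

\begin{cor}\label{nosplit}
Let $g\ge2$. The torsion submodule of $K(\Sigma_g\times S^1)$ is not a direct summand. The quotient by it is not finitely generated, even after tensoring with $\BQ$. In particular, the conjectures of March\'e and Bakshi both fail for the prime manifold $\Sigma_g\times S^1$.
\end{cor}

We begin with Theorem \ref{main}. Let $U$ be the $R$-module with generators $\emptyset$ and $[v]$, $v\in\BZ^3$, and relations
\[ [-v]=[v],\qquad [0]=2\emptyset,\qquad \{|v|\}\bigl([v]-[v_{\bar v}]\bigr)=0\quad(v\ne0).\]
The theorem says that $\emptyset\mapsto\emptyset$, $[v]\mapsto(v)_T$ defines an isomorphism $U\to K(T^3)$. It therefore follows from Lemmas \ref{onto} and \ref{inverse} below.

Both lemmas use projections to a surface. Let $\Sigma$ be an oriented surface. Call a link in $\Sigma\times S^1$ \emph{regular} if it is framed by the $S^1$ direction and its projection to $\Sigma$ is an immersion whose only multiple points are transverse double points. We call these points crossings, and we call a regular link without crossings \emph{simple}. The fiber over a crossing is cut by the link into two arcs. A thin ball around either arc meets the link in a standard crossing. So each arc determines an \emph{expansion} $AL_0+A^{-1}L_\infty$ into regular links with one crossing fewer. Passing to the other arc exchanges the over and under strands.

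Repeated expansion shows that simple links span $K(\Sigma\times S^1)$. The inessential components of the projection of a simple link lie in disjoint disks which miss the essential components. The part of the link over each disk can be replaced by a polynomial in the fiber $z$, since $K(D^2\times S^1)=R[z]$.

The next lemma is a reformulation of the arrow calculus of D\k{a}bkowski and Mroczkowski \cite{DM}.

\begin{lem}\label{extend}
Let $f$ be a function from the simple links in $\Sigma\times S^1$ to an $R$-module, with the following properties.
\begin{enumerate}
\item[(a)] It is invariant under isotopy through simple links.
\item[(b)] If $O$ is a horizontal circle whose projection bounds a disk missing the projection of $L$, then $f(L\cup O)=-(A^2+A^{-2})f(L)$.
\item[(c)] Extended linearly, it takes the same value on the two expansions of any regular link with exactly one crossing.
\end{enumerate}
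Then $f$ is induced by a linear map on $K(\Sigma\times S^1)$.
\end{lem}

\begin{proof}
Given a regular link $L$, choose an arc at each crossing, expand all the crossings, and apply $f$. The result $f(L)$ is independent of the arcs. To see that one arc may be changed, expand the other crossings first and use (c). By (a), $f(L)$ is invariant under isotopy through regular links. If $L'$ is obtained from $L$ by adding a total of $t$ twists to the framing, put $f(L')=(-A^3)^tf(L)$.

During a generic isotopy, the projection changes by finitely many Reidemeister moves. At such a move, the link meets the relevant fiber in at most three points. Hence there are a disk $D\subset\Sigma$ containing the move and an interval $J\subset S^1$ such that the part of the link over $D$ lies in $D\times J$. At the crossings in $D$, use the arcs contained in $J$. The move is then an ordinary Reidemeister move in the ball $D\times J$. Kauffman's computation \cite{K}, which needs only (a) and (b), shows that the value on regular links is unchanged by the second and third moves, and is multiplied by $-A^{\pm3}$ under the first. The change in $t$ cancels this factor. So $f$ is an invariant of framed links.

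Finally, any instance of a Kauffman relation can be isotoped into a small ball $D\times J$, with the rest of the link in general position and outside $D\times S^1$. There it holds by construction.
\end{proof}

\begin{lem}\label{onto}
There is a surjective linear map $U\to K(T^3)$ with $\emptyset\mapsto\emptyset$ and $[v]\mapsto(v)_T$.
\end{lem}

\begin{proof}
We follow Carrega's use of \eqref{pts} in \cite{C}, but avoid division. A rank two direct summand $\Pi\subset\BZ^3$ determines a linear torus in $T^3$, whose complement is a thickened torus. By \eqref{pts}, the commutators in the skein algebra of this thickened torus are spanned by the elements
\begin{equation}\label{comm}
(u)_T(w)_T-(w)_T(u)_T=\{u\cdot w\}\bigl((u+w)_T-(u-w)_T\bigr),\qquad u,w\in\Pi .
\end{equation}
They vanish in $K(T^3)$, where one factor can be slid around the remaining circle direction.

Let $v\ne0$, $n=|v|$ and $v'=v_{\bar v}$. We must show that $\{n\}((v)_T-(v')_T)=0$. Choose $\Pi$ containing $v$ and $v'$. If $w$ completes $v/n$ to a basis of $\Pi$, then \eqref{comm} with $u=v+w$ gives
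\begin{equation}\label{step}
\{n\}\bigl((v)_T-(v+2w)_T\bigr)=0 .
\end{equation}
Here $|v+2w|=\gcd(n,2)$, and $\{\gcd(n,2)\}$ divides $\{n\}$. So we may assume that $n\le2$, and then $n=|v'|$.

Take coordinates on $\Pi$ with $v'=(n,0)$. After changing the sign of $v$ if necessary, write $v=n(a,b)$ with $b\ge0$. If $b=0$, then $v=\pm v'$. Otherwise we may choose $w=(c,-e)$ with $0<e\le b$. If $n=1$, then $b$ is even and prime to $e$, so $e<b$, and $v+2w=(a+2c,b-2e)$. If $n=2$, then $v+2w=2(a+c,b-e)$. In both cases \eqref{step} keeps $n$ and replaces $b$ by an integer of smaller absolute value. Induction now gives the relation, so the map is well defined.

View $T^3$ as $T^2\times S^1$. The projection of a simple link misses some essential simple closed curve in $T^2$, which we may straighten by an isotopy. The link then lies in the complement of a linear torus, so it is a combination of $\emptyset$ and skeins $(v)_T$. Thus the map is surjective.
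\end{proof}

\begin{lem}\label{inverse}
There is a linear map $f:K(T^3)\to U$ with $f(\emptyset)=\emptyset$ and $f((v)_T)=[v]$.
\end{lem}

\begin{proof}
Let $\kappa=(0,0,1)$ be the class of the fiber of $T^2\times S^1$. If $c\subset T^2$ is an essential simple closed curve, then $(T^2\setminus c)\times S^1$ is a thickened torus. Its first homology is a rank two summand $\Pi_c\subset\BZ^3$ containing $\kappa$. Using the basis above, define a linear map
\[f_c:K((T^2\setminus c)\times S^1)\to U,\qquad \emptyset\mapsto\emptyset,\quad (v)_T\mapsto[v].\]
This map kills the commutators \eqref{comm}. For if $u\cdot w\ne0$, then $u+w$ and $u-w$ are non-zero and have the same class $x$ modulo $2$. Moreover $|u\pm w|$ divides $(u\pm w)\cdot w=u\cdot w$. So $\{u\cdot w\}[u\pm w]=\{u\cdot w\}[v_x]$ for both signs.

For a simple link $L$, put $f(L)=f_c(L)$, where $c$ misses the projection of $L$. We check that this does not depend on $c$. The disks bounded by inessential components of the projection miss $c$, and we replace the part of $L$ over them by polynomials in $z$. If there is no essential component, then $L$ becomes a polynomial in $z=(\kappa)_T$, whose image under $f_c$ is independent of $c$. Otherwise $c$ is parallel to the essential components. Each term is then a product in the skein algebra, with one factor for each essential component and for each fiber. Changing $c$ permutes these factors cyclically, and this does not affect the image in $U$.

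Properties (a) and (b) of Lemma \ref{extend} are now immediate. For (c), let $L$ have one crossing. The component of the projection containing the crossing is a wedge of two circles. Its regular neighborhood is a pair of pants or a one-holed torus.

In the first case, all components of a regular neighborhood $N$ of the whole projection are planar. If some boundary curve of $N$ is essential, call it $c$. If none is, then $N$ lies in a union of disjoint disks, and we take for $c$ an essential curve which misses them. Both expansions equal $L$ in $K((T^2\setminus c)\times S^1)$, so (c) holds.

In the second case, the crossing is between two components of $L$ whose classes $u,w\in\BZ^3$ project to a basis of $H_1(T^2)$. The rest of $L$ lies over the complementary disk and gives a polynomial $Q(z)$. For either arc, the two smoothings join these components into simple knots of classes $u+w$ and $u-w$. Let $\lambda_\pm\in U$ be the value of $f$ on the knot of class $u\pm w$ together with $Q(z)$. The two expansions have values $A\lambda_++A^{-1}\lambda_-$ and $A^{-1}\lambda_++A\lambda_-$. So we need
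\[\{1\}\lambda_+=\{1\}\lambda_- .\]
It is enough to treat $Q=1$ and $Q=T_k$ with $k\ge1$. For $Q=1$, we have $\lambda_\pm=[u\pm w]$, and the vectors $u\pm w$ are primitive and congruent modulo $2$. For $Q=T_k$, formula \eqref{pts} shows that $\lambda_\pm$ is a combination of $[u\pm w+k\kappa]$ and $[u\pm w-k\kappa]$, with coefficients $A^k$ and $A^{-k}$ in some order. These four vectors are primitive, because their projections to $H_1(T^2)$ are. They also have the same class $x$ modulo $2$. Hence $\{1\}\lambda_\pm=\{1\}(A^k+A^{-k})[v_x]$ for both signs. This proves (c).

By Lemma \ref{extend}, we obtain a linear map $f:K(T^3)\to U$. Its composite with $K((T^2\setminus c)\times S^1)\to K(T^3)$ is $f_c$, since the two agree on simple links. Every $v$ lies in $\Pi_c$ for some straight $c$. Therefore $f((v)_T)=[v]$.
\end{proof}

We turn to Theorem \ref{genus}. From now on, $M=\Sigma_g\times S^1$ with $g\ge2$. We use the evaluation map of \cite{G,GM}. Let $A$ range over the primitive $2p$-th roots of unity, where $p=2d+1\geq3$ is odd. The $SO(3)$ invariants $\langle M,L\rangle_A$ of \cite{BHMV} define a $\BQ(A)$-linear map $\ev$ from $K(M)\otimes\BQ(A)$ to functions of $A$. Two functions are identified if they differ at only finitely many points. We regard $p$ as one of these functions and put $I=(-p)^{1-g}\ev$. We need two known facts:
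\begin{itemize}
\item the powers of $p$ are linearly independent over $\BQ(A)$ \cite[Theorem 3]{GM};
\item $\ev$ is injective on each $K_x(M)\otimes\BQ(A)$ \cite[Corollary 1.3]{DW}.
\end{itemize}
By the second fact, $\overline K_x(M)\cong I(K_x(M))$. Define
\[Y_{(\eta,\nu)}=\Po_{2g-2}\quad(\eta\ne0),\qquad
Y_{(0,1)}=\bigoplus_{j=0}^{g-1}P_{2g-2-2j}\,p^{2j},\qquad
Y_{(0,0)}=Y_{(0,1)}\oplus\Lambda\,p .\]
The sums are direct by the first fact. For $x=(\eta,\nu)$, let $X_x$ be $I(K_x(M))$ if $\eta\ne0$, and the $\BQ$-span of $I(K_x(M))$ if $\eta=0$. Theorem \ref{genus} follows from Lemmas \ref{upper} and \ref{lower} below, which say that $X_x=Y_x$. The $\BQ(A)$-span of $X_x$ was found in \cite{GM,DW}; our task is to find the exact denominators.

Take a non-empty family of disjoint essential simple closed curves $c_e$ in $\Sigma_g$. They cut it into regions $F_1,\dots,F_r$. The Euler characteristics $\chi_i$ of the regions satisfy $\chi_i\le0$ and $\sum\chi_i=2-2g$. Let $e^-$ and $e^+$ be the indices of the regions on the two sides of $c_e$. A \emph{vertical skein} is obtained by placing a skein $(a_e,b_e)_T$ on each torus $c_e\times S^1$, where $(1,0)$ is $c_e$ and $(0,1)$ is the fiber. Its degree is $(\sum a_e[c_e],\sum b_e)$ modulo $2$. By the description of simple links above, $K(M)$ is spanned by vertical skeins and $\emptyset$. Note that $2\emptyset=(0,0)_T$ is itself vertical.

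\begin{lem}\label{sum}
With suitable orientations of the curves $c_e$, a vertical skein $S$ has
\[ I(S)=\sum_{1\le m_1,\dots,m_r\le d}\ \prod_i\{2m_i\}^{\chi_i}\prod_eW_e(m_{e^-},m_{e^+}),\]
where, with $\delta_p(k)=1$ if $p$ divides $k$ and $\delta_p(k)=0$ otherwise,
\[W_e(m,m')=(-1)^{a_e+b_e}\sum_{\sigma,\tau=\pm1}\tau\,A^{-\sigma b_e(2m+\sigma a_e)}\,\delta_p\bigl(m'-\tau(m+\sigma a_e)\bigr).\]
\end{lem}

\begin{proof}
This is a form of Turaev's shadow formula \cite{T2}. We give the argument in order to fix the signs. In the skein module of a solid torus, let $|m\rangle$ be $(-1)^{m-1}$ times the core colored $m-1$, and set $|{-m}\rangle=-|m\rangle$. Let $(1,0)$ be the suitably oriented longitude and $(0,1)$ the meridian. Then
\[(a,b)_T\,|m\rangle=(-1)^{a+b}\sum_{\sigma=\pm1}A^{-\sigma b(2m+\sigma a)}\,|m+\sigma a\rangle .\]
Indeed, the operators on the right satisfy \eqref{pts}, and the formula is standard for $(1,0)$ and $(0,1)$, which generate the skein algebra over $\BQ(A)$. In the TQFT space $V_p(T^2)$ of \cite{BHMV}, we have $|m+p\rangle=|m\rangle$, and $|1\rangle,\dots,|d\rangle$ is an orthonormal basis. So $W_e$ is the matrix of $(a_e,b_e)_T$ in this basis.

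Cut $M$ on both sides of each torus $c_e\times S^1$, and insert this basis with the fibers as meridians. No signature correction occurs, since the Lagrangian on each torus is spanned by the fiber. The piece $F_i\times S^1$ is completed to $\partial(F_i\times D^2)$, which contains the colored link $\partial F_i\times\{0\}$.

Write $F_i$ as a disk with $1-\chi_i$ bands. Each band gives a non-separating sphere meeting the link twice. The invariant vanishes unless the two colors there agree. So all of $\partial F_i$ has one color $m_i-1$. Let $\Delta=(-1)^{m_i-1}\{2m_i\}/\{2\}$ and $\DD^2=-p/\{2\}^2$. Surgery on each sphere contributes a factor $\DD/\Delta$, and the unknot in $S^3$ which remains contributes $\Delta/\DD$. The number of boundary curves of $F_i$ has the parity of $\chi_i$, so the signs $(-1)^{m_i-1}$ cancel against those in $|m_i\rangle$. Thus $F_i$ contributes $(\{2m_i\}/(\DD\{2\}))^{\chi_i}$. Finally, $(\DD\{2\})^{2g-2}=(-p)^{g-1}$.
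\end{proof}

\begin{lem}\label{upper}
For every $x=(\eta,\nu)$, we have $X_x\subset Y_x$.
\end{lem}

\begin{proof}
Fix a vertical skein of degree $x$, and take $p$ large. If $\eta=0$, we let each $m_i$ run over all non-zero residues modulo $p$, and divide by $2^r$. This does not change the sum in Lemma \ref{sum}, because $W_e$ is odd in each variable and $F_i$ has $\chi_i$ boundary curves modulo $2$.

Expanding $\prod W_e$ gives one contribution for each choice of signs $(\sigma_e,\tau_e)$. In this contribution, the $m_i$ are subject to the system
\begin{equation}\label{system}
m_{e^+}\equiv\tau_e(m_{e^-}+\sigma_ea_e)\pmod p .
\end{equation}
Put $\mu=m_1$. The congruences along a spanning tree of the dual graph give $m_i\equiv\epsilon_i(\mu+n_i)$, with signs $\epsilon_i$ and integers $n_i$ independent of $p$. Each remaining congruence takes the form $0\equiv k$ or $2\mu\equiv k$, with $k$ independent of $p$. So one of three things happens, the same for all large $p$:
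\begin{itemize}
\item the system has no solution;
\item it is \emph{rigid}: it has one solution, given by $2m_i\equiv k_i$, where the integers $k_i$ are independent of $p$ and all have the same parity;
\item it is \emph{free}: every $\mu$ gives a solution.
\end{itemize}
If the system is free, or rigid with the $k_i$ even, then \eqref{system} has a solution with equalities in $\BZ$. Reducing it modulo $2$ gives $\eta=\sum a_e[c_e]=\sum m_i[\partial F_i]=0$. So for $\eta\neq0$ only rigid systems with odd $k_i$ contribute.

Consider a rigid system. Whether its solution lies in the range of summation depends only on the signs and parities of the $k_i$, and if it does, then no $k_i$ is zero. As $A^p=-1$, we have $A^{2m_i}=(-1)^{k_i}A^{k_i}$. So the contribution is either zero or $\pm A^{l}\prod\{k_i\}^{\chi_i}$, with the sign and $l$ independent of $p$. This lies in $\{n\}^{2-2g}R$ for $n=\prod|k_i|$. The lemma follows for $\eta\ne0$. For $\eta=0$, the rigid contributions lie in $P_{2g-2}$.

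Now consider a free system, and put $y=A^{2\mu}$. The contribution is the sum of
\[G(y)=\pm A^{l}y^{s}\prod_i\bigl(A^{2n_i}y-A^{-2n_i}y^{-1}\bigr)^{\chi_i}\]
over the $p$-th roots of unity outside the set $Z=\{A^{-2n_1},\dots,A^{-2n_r}\}$. Here $s\equiv\nu$ modulo $2$, so $G(-y)=(-1)^\nu G(y)$. As is usual for Verlinde sums, we apply the residue theorem to
\[G(y)\,\frac p2\,\frac{y^p+1}{y^p-1}\,\frac{dy}y .\]
The poles other than the points being summed over lie among $0$, $\infty$ and $\pm y_0$, for $y_0\in Z$. In the coordinates $y=y_0e^t$ and $y=-y_0e^t$, the factor multiplying $G(y)\,dt$ is respectively
\[\frac p2\coth\frac{pt}2=\sum_{j\ge0}\frac{B_{2j}}{(2j)!}\,p^{2j}t^{2j-1},\qquad
\frac p2\tanh\frac{pt}2=\sum_{j\ge0}(4^j-1)\frac{B_{2j}}{(2j)!}\,p^{2j}t^{2j-1},\]
where the $B_{2j}$ are Bernoulli numbers. Let $G_0$ and $G_\infty$ be the constant terms of the Laurent expansions of $G$ at $0$ and $\infty$. Let $G_{y_0,j}$ be the coefficient of $t^{-2j}$ in $G(y_0e^t)$. For large $p$ we obtain
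\begin{equation}\label{res}
\sum_{y^p=1,\ y\notin Z}G(y)=\frac p2\,(G_0+G_\infty)-\sum_{j=0}^{g-1}\beta_j\,p^{2j}\sum_{y_0\in Z}G_{y_0,j},
\end{equation}
where $\beta_j=\bigl(1+(-1)^\nu(4^j-1)\bigr)B_{2j}/(2j)!$ is a non-zero rational number.

Both $G_0$ and $G_\infty$ lie in $R$, and they vanish if $\nu=1$. At $y=y_0e^t$, the $i$-th factor of $G$ is $(A^{2n}e^t-A^{-2n}e^{-t})^{\chi_i}$ for some integer $n$. If $n=0$, this lies in $t^{\chi_i}\BQ[[t]]$. If $n\ne0$, it is a power series whose coefficient of $t^h$ lies in $\{2n\}^{\chi_i-h}\Lambda$. In both cases the coefficient of $t^h$ vanishes for $h<\chi_i$ and lies in $P_{h-\chi_i}$ otherwise. The factor $A^ly^s$ lies in $\Lambda[[t]]$. Since $P_kP_{k'}\subset P_{k+k'}$, we get $G_{y_0,j}\in P_{2g-2-2j}$. So \eqref{res} lies in $Y_{(0,\nu)}$.
\end{proof}

\begin{lem}\label{lower}
For every $x=(\eta,\nu)$, we have $X_x\supset Y_x$.
\end{lem}

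\begin{proof}
First place $(n,\nu)_T$, with $n\ge1$, over a single non-separating curve $c$. This skein has degree $(n[c],\nu)$. In Lemma \ref{sum} there is one region. For $p>n$ only one term survives, namely $\tau=-1$ with $2m=n$ or $2m=p-n$, according to the parity of $n$. Thus
\begin{equation}\label{nonsep}
I\bigl((n,\nu)_T\bigr)=\pm\{n\}^{2-2g},
\end{equation}
with a sign independent of $p$. (For $\nu=0$, this is essentially a computation of Gilmer and Masbaum \cite{GM}.) Every $\eta\ne0$ is the class of such a curve. Taking $n$ odd proves the lemma for $\eta\ne0$. Taking $n$ even shows that $P_{2g-2}\subset X_{(0,\nu)}$.

Next consider polynomials in the fiber. By Lemma \ref{sum},
\[I(Q(z))=\frac12\sum_{y^p=1,\ y\ne1}Q(-y-y^{-1})\,(y-y^{-1})^{2-2g}.\]
Take $Q=z^\nu(z^2-4)^{g-1-j}$ with $1\le j\le g-1$. The summand is $\pm(y+y^{-1})^\nu(y-y^{-1})^{-2j}$. By \eqref{res}, the sum is an even polynomial in $p$, with rational coefficients, of degree exactly $2j$. For $\nu=j=0$ we get $(p-1)/2$. Hence $X_{(0,\nu)}$ contains $1,p^2,\dots,p^{2g-2}$, and $X_{(0,0)}$ also contains $p$. This finishes the case $g=2$.

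For $g\ge3$, it suffices to show that the inclusion $X_{(0,\nu)}\subset Y_{(0,\nu)}$ becomes an equality after localizing at each irreducible polynomial $\phi\in\Lambda$. If $\phi$ is not cyclotomic, then $P_k$ localizes to $\Lambda_{(\phi)}$, and we are done. If $\phi$ is cyclotomic, then $P_k$ localizes to $\phi^{-k}\Lambda_{(\phi)}$, because each $\{n\}$ has simple roots. Modulo the summands of $Y_{(0,\nu)}$ already obtained, it remains to generate the free $\Lambda_{(\phi)}$-module with basis
\begin{equation}\label{basis}
\phi^{-(2g-2-2j)}\,p^{2j},\qquad 1\le j\le g-2 .
\end{equation}

Place $(n,\nu)_T$ over a curve which bounds a one-holed torus. This skein has degree $(0,\nu)$. When we sum over all non-zero residues, the four choices of $(\sigma,\tau)$ give equal contributions. Up to sign, the value of $I$ is therefore the left side of \eqref{res}, for $Z=\{1,A^{-2n}\}$ and
\[G(y)=\frac{(A^ny)^{-\nu}}{(y-y^{-1})^{2g-3}\,(A^{2n}y-A^{-2n}y^{-1})}.\]
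The pole at $A^{-2n}$ is simple. So for $j\ge1$ the coefficient of $p^{2j}$ is $\pm\beta_jG_{1,j}$, with a sign independent of $j$.

Let $\zeta$ be a root of $\phi$, with $\zeta^N=1$. Take $n=kN$ for $1\le k\le g-2$. Near $A=\zeta$, write $A^N=e^{u/2}$, where $u$ is a local holomorphic coordinate vanishing at $\zeta$. Then
\[G(e^t)=\frac{H(t,ku)}{t^{2g-3}\,(t+ku)},\]
where $H$ is holomorphic near $(0,0)$, is independent of $k$, and has $H(0,0)=2^{2-2g}$. Expanding $(t+ku)^{-1}$ in powers of $t$ gives
\[G_{1,j}=-2^{2-2g}\,(ku)^{-(2g-2-2j)}\,\bigl(1+O(u)\bigr).\]
Now form the matrix of coordinates of these $g-2$ values of $I$ in the basis \eqref{basis}. Its entries lie in $\Lambda_{(\phi)}$. At $A=\zeta$, up to non-zero scalings of its rows and columns, it is the Vandermonde matrix $\bigl((k^{-2})^{g-1-j}\bigr)_{1\le j,k\le g-2}$. Its determinant is therefore a unit of $\Lambda_{(\phi)}$, as required.
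\end{proof}

\begin{proof}[Proof of Corollary \ref{nosplit}]
Let $P=\Po_{2g-2}$. By Theorem \ref{genus}, $P$ is a direct summand of $K(M)$ modulo torsion. Its elements have poles at infinitely many roots of unity. So neither $P$ nor $P\otimes\BQ$ is finitely generated.

Suppose the torsion submodule were a direct summand of $K(M)$. Then $P$ would be one too, and $P/(A+1)P$ would be a subgroup of $K(M)/(A+1)K(M)$. For odd $k$, the polynomial $\{nk\}/\{n\}$ has value $k$ at $A=-1$. So $P/(A+1)P$ is a direct limit of copies of $\BZ$ under multiplication by the numbers $k^{2g-2}$, $k$ odd. This limit is the group $\BZ_{(2)}$ of rational numbers with odd denominator.

On the other hand, $K(M)/(A+1)K(M)$ is a finitely generated commutative ring \cite{Bu,PS}. By generic freeness \cite[Theorem 14.4]{E}, it becomes a free $\BZ[1/N]$-module after inverting some integer $N\geq1$. If $\ell$ is a prime not dividing $2N$, such a module has no non-zero element divisible by every power of $\ell$. So it cannot contain $\BZ_{(2)}[1/N]$, a contradiction.
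\end{proof}

The answer for the 3-torus resembles that of Hoste and Przytycki \cite{HP}, who found $K(S^2\times S^1)\cong R\oplus\bigoplus_{k\ge1}R/(A^{2k+4}-1)$. With Corollary \ref{nosplit}, we see that $K(\Sigma_g\times S^1)$ splits into free and torsion parts exactly when $g\le1$. The change at genus two is visible in \eqref{nonsep}, where the exponent $2-2g$ becomes negative. No denominators in $A$ occur in the coefficient of the highest power of $p$. This agrees with the work of March\'e and Santharoubane \cite{MS}, who found that the leading asymptotics are governed by a Laurent polynomial. For $g\ge2$, we have not determined the torsion submodule, and we have described $\overline K_{(0,0)}$ and $\overline K_{(0,1)}$ only after tensoring with $\BQ$. Since $\Sigma_g\times S^1$ contains essential tori, our examples do not bear on the weaker conjecture in \cite{B} about atoroidal manifolds.

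\end{document}
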